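\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\def\PSL{{\rm PSL}}
\def\SL{{\rm SL}}
\def\Out{{\rm Out}}
\def\tr{\mathop{\rm tr}\nolimits}

\begin{document}

\title{Discrete length spectrum without the Covering Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $\Gamma\subset\PSL_2(\mathbb{C})$ be a Kleinian group, and write
$l(\gamma)$ for the real translation length of $\gamma$ on $\mathbb{H}^3$.
The {\em real length spectrum} of $\Gamma$, with multiplicities ignored, is
$$\mathfrak{L}(\Gamma)=\{\,l(\gamma)\mid\gamma\in\Gamma\,\}.$$
It is {\em discrete} if it meets each bounded interval in a finite set.

This note gives a simpler proof of the following theorem of Canary and
Leininger \cite{CL}.

\begin{theorem}\label{main}
A finitely generated, torsion-free Kleinian group $\Gamma$ has discrete real
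length spectrum exactly when one of the following holds:
\begin{enumerate}
\item $\Gamma$ is geometrically finite;
\item $\Gamma$ is a fiber subgroup of $G$, for some hyperbolic 3-manifold
$\mathbb{H}^3/G$ fibering over the circle;
\item $\Gamma$ is a singular fiber subgroup of $G$, for some hyperbolic
3-manifold $\mathbb{H}^3/G$ fibering over the orbifold
$\mathcal{O}=S^1/\langle z\mapsto\overline z\rangle$.
\end{enumerate}
\end{theorem}

Here a fiber subgroup, or a singular fiber subgroup, is any conjugate of the
fundamental group of the fiber over a regular, or singular, point of the base.

As in \cite{CL}, we use surfaces exiting a geometrically infinite end to show
that the subgroup $H$ carried by the end has infinite index in its normalizer.
From there, Canary and Leininger use the Covering Theorem of Thurston and
Canary \cite{T,Ca2} for orbifolds, Hempel's Finite Index Theorem, and an
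addendum to the Covering Theorem which requires going back into its proof. We
replace all three by one observation, used twice: far out in the end, every
element of $\Gamma$ with bounded displacement lies in $H$. We also replace
their appeal to Kim's theorem, that finitely many lengths determine a
representation, by a short argument with $2\times2$ matrices. Tameness, in its
topological and geometric forms, and the fibration theorem of Stallings and
Hempel--Jaco are used in both proofs. Our other tools are classical. The
sharpened Covering Theorem, which is a by-product of \cite{CL}, is neither
used nor reproved here.

\medskip\noindent
{\bf Proof:}
Our terminology for ends follows \cite{Ca1,Ca2}. Put $N=\mathbb{H}^3/\Gamma$.
The Tameness Theorem \cite{Ag,CG} states that a hyperbolic 3-manifold with
finitely generated fundamental group is the interior of a compact 3-manifold.

Sufficiency is standard. If $\Gamma$ is geometrically finite, some compact
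subset of $\mathbb{H}^3$ meets a $\Gamma$-translate of every axis. Only
finitely many elements of $\Gamma$ move a point of this set by less than a
given amount, so $\mathfrak{L}(\Gamma)$ is discrete. In cases (2) and (3),
either $\Gamma$ is elementary, hence geometrically finite, or $G$ has finite
covolume (see the paragraph after the Fibration Theorem below). In the latter
case $\mathfrak{L}(\Gamma)$ lies in the discrete set $\mathfrak{L}(G)$.

For necessity, let $\Gamma$ be geometrically infinite with
$\mathfrak{L}(\Gamma)$ discrete. Fix $\epsilon>0$ smaller than the Margulis
constant and than every positive element of $\mathfrak{L}(\Gamma)$. Let $N^0$
be the set of points of $N$ which lie on no essential loop shorter than
$\epsilon$; its complement consists of cusps. By the Tameness Theorem and the
main theorem of \cite{Ca1}, $N^0$ has a simply degenerate end. This provides:
\begin{itemize}
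\item a neighborhood $U\cong\overline S\times[0,\infty)$ of the end, where
$\overline S$ is a compact orientable surface with interior $S$;
\item its parabolic extension $U_p\cong S\times[0,\infty)$, formed by adding
the rays that run from $U\cap\partial N^0=\partial\overline S\times[0,\infty)$
straight out the cusps;
\item finite area hyperbolic surfaces $X_n$ and 1-Lipschitz maps
$f_n:X_n\to U_p$, each homotopic in $U_p$ to a homeomorphism onto
$S\times\{0\}$, such that $f_n(X_n)\cap U$ leaves every compact set.
\end{itemize}
(The surfaces of \cite{Ca1} may have cone points of angle at least $2\pi$. As
usual, we pass to the hyperbolic metric in the same conformal class, which
dominates the cone metric by Ahlfors' lemma \cite{Ah}.)

The frontier of $U_p$ is $S\times\{0\}$, and distance from $N^0$ is a proper
function on it. So there are radii $R_n\to\infty$ such that $U_p$ contains the
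$R_n$-ball about each point of $f_n(X_n)\cap U$. A closed loop in
$\mathbb{H}^3$ can be coned to its basepoint, so we obtain the following
counterpart of \cite[Lemma 7.1]{Ca1}.
\begin{itemize}
\item[$(*)$] {\em A loop shorter than $R_n$ based in $f_n(X_n)\cap U$ lies in
$U_p$. If it is null-homotopic in $N$, then it is null-homotopic in $U_p$.}
\end{itemize}

Loops in $U_p-U$ are trivial or peripheral, so the image of each essential,
non-peripheral loop of $X_n$ meets $U$. Once $R_n>\epsilon$, it follows that
$X_n$ has no closed geodesic shorter than $\epsilon$: the image of one would
meet $N^0$, so would be null-homotopic in $N$, and hence in $U_p$. By
Mumford's compactness theorem \cite{Mu,Be}, the $X_n$ lie in a compact subset
of moduli space. We may therefore mark them so that each element of
$\pi=\pi_1(S)$ is represented by based loops of length bounded independently
of $n$. By sliding the basepoint along the loop representing one fixed
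essential, non-peripheral class, we arrange that $f_n$ takes it into $U$.

Let $H\subset\Gamma$ be the stabilizer of a component of the pre-image of
$U_p$ in $\mathbb{H}^3$. Lift the image of the basepoint of $X_n$ to a point
$x_n$ of this component. The projections of the $x_n$ lie in $N^0$ and leave
every compact set. Each $f_n$ induces a surjection $\rho_n:\pi\to H$, and the
choice of markings and $(*)$ give:
\begin{itemize}
\item[(a)] for each $w\in\pi$, the distances $d(x_n,\rho_n(w)x_n)$ are bounded;
\item[(b)] for each $w\ne1$, we have $\rho_n(w)\ne1$ for all large $n$;
\item[(c)] if $\gamma_n\in\Gamma$ and $d(x_n,\gamma_nx_n)$ is bounded, then
$\gamma_n\in H$ for all large $n$.
\end{itemize}

The following proposition, proved at the end of the note, now applies.

\begin{prop}\label{rigid}
Let $\Gamma$ be a torsion-free Kleinian group with $\mathfrak{L}(\Gamma)$
discrete, and let $\pi\ne1$ be a finitely generated group with trivial center.
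Let $\rho_n:\pi\to\Gamma$ be homomorphisms such that, for each $w\ne1$, the
lengths $l(\rho_n(w))$ are bounded and $\rho_n(w)\ne1$ for all large $n$. Then,
along a subsequence, the $\rho_n$ are faithful and mutually conjugate in
$\PSL_2(\mathbb{C})$.
\end{prop}

After renumbering, we have $\rho_n=h_n\rho_1h_n^{-1}$ and $H\cong\pi$. In
particular $H$ is non-elementary, so its centralizer in $\PSL_2(\mathbb{C})$
is trivial and its normalizer $\widehat H$ is discrete. Every $\rho_n$ has
image $H$, so $h_n\in\widehat H$. By (a), each element of $H$ moves the points
$h_n^{-1}x_n$ a bounded distance. These points thus stay within a bounded
distance of two axes with no common endpoint, and so form a bounded set. Since
the projections of the $x_n$ diverge in $N$, the $h_n$ lie in infinitely many
cosets of $H$.

Hence $\widehat H/H$ is an infinite subgroup of $\Out(H)$. The outer
automorphism group of a finitely generated free group or a closed orientable
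surface group is virtually torsion-free (see \cite{BT} and
\cite[Chapters 6 and 8]{FM}). So some $t\in\widehat H$ has infinite order
modulo $H$.

At this point we need the theorem of Stallings \cite{St} and Hempel--Jaco
\cite{HJ}; see also \cite[Theorem 11.1]{He}.

\medskip\noindent
{\bf Fibration Theorem:} {\em Let $W$ be a compact, orientable, irreducible
3-manifold, and let $H$ be a finitely generated, non-cyclic, normal subgroup
of infinite index in $\pi_1(W)$. Then $W$ fibers over the circle or over
$\mathcal{O}$, and $H$ has finite index in the fiber subgroup.}

\medskip

Suppose that a torsion-free Kleinian group $G$ has a finitely generated,
non-elementary, normal subgroup $H$ with quotient $\mathbb{Z}$ or
$\mathbb{Z}_2*\mathbb{Z}_2$. By tameness, $\mathbb{H}^3/G$ is the interior of
such a $W$. Since $W$ fibers, its boundary is a possibly empty union of tori,
so $G$ has finite covolume. Neither quotient has a non-trivial finite normal
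subgroup, so $H$ is the whole fiber subgroup and $G/H$ is the orbifold
fundamental group of the base. The base is thus the circle in the first case
and $\mathcal{O}$ in the second. In the second case each subgroup of order two
in $G/H$ is conjugate to a free factor, so its pre-image in $G$ is a singular
fiber subgroup.

We apply this to $G=\langle H,t\rangle$, which is torsion-free because $H$ and
$G/H\cong\mathbb{Z}$ are. So $H$ is a fiber subgroup of $G$. As $G$ has finite
covolume, it has finite index in $\widehat H$. Replacing $t$ by a power, we
may assume that $G$ is normal in $\widehat H$.

It remains to compare $\Gamma$ with $H$. Let $T$ be the closed, $G$-invariant
set of points of $\mathbb{H}^3$ which no non-trivial element of $H$ moves less
than $\epsilon$. Each cusp subgroup of $G$ has rank two, so meets $H$
non-trivially. Thus $T/G$ misses a neighborhood of each cusp, and $T=GK$ for
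some compact set $K$. Since $x_n$ projects into $N^0$, the whole orbit
$\Gamma x_n$ lies in $T$.

We first claim that {\em $\Gamma$ normalizes $H$}. Given $\gamma\in\Gamma$,
write $\gamma x_n=g_nk_n$ with $g_n\in G$ and $k_n\in K$. As $s$ runs over a
finite generating set of $H$, the elements $\gamma^{-1}g_nsg_n^{-1}\gamma$
generate $\gamma^{-1}H\gamma\subset\Gamma$. They move $x_n$ by the bounded
amounts $d(k_n,sk_n)$. By (c), $\gamma^{-1}H\gamma\subset H$. Since $\gamma$
was arbitrary, the claim follows.

So $\Gamma\subset\widehat H$, and $\Gamma/H$ acts by conjugation on
$G/H\cong\mathbb{Z}$. We next claim that {\em this action is faithful}.
Suppose that $\gamma\in\Gamma$ acts trivially, and this time write
$x_n=g_nk_n$ with $g_n\in G$ and $k_n\in K$. Then $g_n\gamma g_n^{-1}$ lies in
$\gamma H\subset\Gamma$ and moves $x_n$ by the bounded amount
$d(k_n,\gamma k_n)$. By (c), $\gamma H=H$, as claimed.

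Therefore $\Gamma/H$ has order at most two. If $\Gamma=H$, we are in case (2).
Otherwise $\Gamma=H\cup\gamma H$, where $\gamma$ inverts $t$ modulo $H$.
Following \cite{CL}, we square $t$ to avoid torsion, and set
$G'=\langle\Gamma,t^2\rangle\subset\widehat H$. Then
$G'/H\cong\mathbb{Z}_2*\mathbb{Z}_2$, and its involutions are the cosets
$t^{2k}\gamma H=t^k\gamma t^{-k}H$. Any element of finite order in $G'$ thus
lies in some $t^k\Gamma t^{-k}$, and so is trivial. By the paragraph after the
Fibration Theorem, $\mathbb{H}^3/G'$ fibers over $\mathcal{O}$ with $\Gamma$
as a singular fiber subgroup. This is case (3).

\bigskip

Only Proposition \ref{rigid} is left to prove. We combine two familiar
devices. One is passage to a Zariski generic subsequence. The other is
recovery of matrix entries from the lengths of the words $a^kw$, which is
standard in marked length rigidity; compare Kim \cite{Ki} and especially
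Bridgeman--Canary \cite[Section 2]{BC}.

Let $F$ be a free group of finite rank mapping onto $\pi$, and lift $\rho_n$
to $\sigma_n:F\to\SL_2(\mathbb{C})$. Regard $\sigma_n$ as a point of a real
affine space, with coordinates the real and imaginary parts of the entries of
the generators. For each infinite set $J$ of indices, let $I(J)$ be the ideal
of real polynomials vanishing on $\{\sigma_n\mid n\in J\}$. By Hilbert's basis
theorem, some $I(J)$ is maximal among these ideals. Then $I(J')=I(J)$ for
every infinite $J'\subset J$. Discarding the indices outside $J$, we obtain:
\begin{itemize}
\item[$(**)$] {\em A polynomial equation satisfied by infinitely many
$\sigma_n$ is satisfied by all of them.}
\end{itemize}

For $w\in F$, the bounded sequence $l(\sigma_n(w))$ lies in
$\mathfrak{L}(\Gamma)$, so takes some value $c$ infinitely often. If $c>0$,
having length $c$ means having trace on the ellipse
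$\{\lambda+\lambda^{-1}:|\lambda|=e^{c/2}\}$. If $c=0$, it means having trace
$\pm2$, since $\Gamma$ has no elliptic elements. Both conditions are
polynomial, so by $(**)$ the length $l(\sigma_n(w))$ is independent of $n$.

We now show that $\tr\sigma_n(a)$ takes only finitely many values for each
$a\in F$. This is clear if the length is zero. Otherwise, conjugate each
$\sigma_n$ so that $\sigma_n(a)={\rm diag}(\lambda_n,\lambda_n^{-1})$, where
$|\lambda_n|=r>1$ is independent of $n$. Let $p_n(w)$ be the upper left entry
of $\sigma_n(w)$. For every $A\in\SL_2(\mathbb{C})$, the numbers $|\tr A|$ and
$e^{l(A)/2}$ differ by at most 1. Hence, for each $w\in F$,
$$|p_n(w)|=\lim_{k\to\infty}r^{-k}\,|\tr\sigma_n(a^kw)|
=\lim_{k\to\infty}r^{-k}e^{l(\sigma_n(a^kw))/2}$$
is independent of $n$.

Choose $b\in F$ so that $a$ and $b$ do not commute in $\pi$. For large $n$
their images in $\Gamma$ do not commute either, and then no entry of
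$\sigma_n(b)$ vanishes. Indeed, a zero entry would give $\sigma_n(a)$ and
$\sigma_n(bab^{-1})$ a common fixed point, hence a common axis by
discreteness. Then $\sigma_n(b)$ would preserve this axis, whose stabilizer in
$\Gamma$ is cyclic. So, for large $n$, the product $u_n$ of the diagonal
entries of $\sigma_n(b)$ is neither 0 nor 1. Multiplying matrices gives
$$p_n(ba^kb^{-1})=u_n\lambda_n^k+(1-u_n)\lambda_n^{-k}.$$
Letting $k\to\pm\infty$ shows that $|u_n|$ and $|1-u_n|$ are independent of
$n$, so $u_n$ takes at most two values. For each value $u\ne0,1$, the case
$k=1$ puts $\lambda_n^2$ on a fixed circle centered at $(u-1)/u\ne0$. Since
also $|\lambda_n^2|=r^2$, there are at most two possibilities for
$\lambda_n^2$. So $\tr\sigma_n(a)$ takes finitely many values.

One of these values occurs infinitely often. Applying $(**)$ to the original
$\sigma_n$, we conclude that they all have the same character. For large $n$,
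the group $\rho_n(\pi)\subset\Gamma$ is non-abelian, hence non-elementary, so
$\sigma_n$ is irreducible. A representation with the same character as an
irreducible one is conjugate to it \cite[Proposition 1.5.2]{CS}. The $\rho_n$
are therefore mutually conjugate. They have a common kernel, which is trivial
by hypothesis. This proves Proposition \ref{rigid}, and with it
Theorem \ref{main}.

\end{document}
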